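\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\chara}{char}
\newcommand{\revlex}{\mathrm{RL}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\Lex}{\mathrm{Lex}}

\begin{document}

\title{Generic sections and initial ideals: the reverse inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a homogeneous ideal of a polynomial ring $R$ and let $J$ be generated by generic linear forms. Conca proved that the Hilbert function of $R/(I+J)$ is at most that of $R/(\ini(I)+J)$. We make this inequality two-sided. In characteristic $0$, if the first ring has length $\ell$, then the second has dimension at most $\binom{\ell-1}{j}$ in degree $j$, and its possible lengths are exactly the integers from $\ell$ to $2^{\ell-1}$. In every characteristic we determine asymptotically the largest Hilbert function of the second ring for ideals of given codimension and reduction number.
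\end{abstract}

\maketitle

\section{Generic sections and initial ideals}

Throughout, $I$ is a proper homogeneous ideal of $R=K[x_1,\dots,x_n]$ and $K$ is an infinite field. For $0\leq p<n$ let $J$ be generated by $p$ generic linear forms, and put
\[
c=n-p,\qquad h_p(I,j)=\dim_K[R/(I+J)]_j,\qquad \ell_p(I)=\sum_j h_p(I,j).
\]
The length $\ell_p(I)$ is finite if and only if $p\geq d=\dim R/I$. The integer $\ell_d(I)$ is the number of generators of $R/I$ over a generic Noether normalization, and the last $j$ with $h_d(I,j)\neq0$ is the reduction number $r(R/I)$.

Conca \cite[Theorem 1.1]{C} proved that
\begin{equation}\label{conca}
h_p(I,j)\leq h_p(\ini_\tau(I),j)
\end{equation}
for all $p$, $j$ and all term orders $\tau$. This contains the inequality $r(R/I)\leq r(R/\ini_\tau(I))$, conjectured by Vasconcelos and proved also by Trung \cite{T}. Equality holds in \eqref{conca} for the reverse lexicographic generic initial ideal $\Gin_\revlex(I)$, so the remaining question is how large the right-hand side can be.

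The known general estimates pass through the Lex-segment ideal. Green's restriction theorem \cite{G} gives $h_p(\ini_\tau(I),j)\leq h_p(I^\Lex,j)$; see \cite{C1} for an extension to Koszul homology. Hoa and Trung \cite[Section 2]{HT} proved that $r(R/I^\Lex)\leq d(\ell_d(I)-2)+1$ for $d\geq 1$, with equality for $I=(x_1,\dots,x_c)^2$. Thus the resulting bound for $\ell_d(\ini_\tau(I))$ can tend to infinity with $d$ while $R/(I+J)$ stays the same. We show that the true bounds do not depend on $d$, and we compute them.

\begin{theorem}\label{thm1}
Assume that $\ell=\ell_p(I)$ is finite and that $\chara K=0$ or $\chara K>\ell$. Then for every term order $\tau$ and every $j$,
\[
h_p(I,j)\leq h_p(\ini_\tau(I),j)\leq\binom{\ell-1}{j}.
\]
In particular $\ell\leq\ell_p(\ini_\tau(I))\leq2^{\ell-1}$. For every $\ell\geq2$, each integer in this interval occurs, with $p=\dim R/I$. Hence the binomial bounds are attained in all degrees simultaneously.
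\end{theorem}

If the codimension is fixed, the exponential bound can be replaced by a polynomial one, in any characteristic. Fix $c,k\geq1$ and put $e_i=\binom{k+i-1}{i}$, the number of monomials of degree $<k$ in $i$ variables. For $a\in\mathbf N^c$ define functions $\gamma_0,\dots,\gamma_c$ on $\{1,\dots,k\}$ by
\begin{equation}\label{rec}
\gamma_0(s)=1,\qquad
\gamma_i(s)=\max\{0,\ \gamma_{i-1}(1)+\dots+\gamma_{i-1}(s)-a_i\}.
\end{equation}
They are non-increasing in $a$, so the monomials $x^a$ with $\gamma_c(k)=0$ span an ideal $L$ of $K[x_1,\dots,x_c]$. Let $\Phi_{c,k}$ be the Hilbert function of $K[x_1,\dots,x_c]/L$. By Lemma \ref{lmL} below, it is non-zero exactly in the degrees $0\leq j<e_c$.

\begin{theorem}\label{thm2}
Let $K$ have any characteristic.
\begin{itemize}
\item[(a)] If $h_p(I,k)=0$, then $h_p(\Gin_\lex(I),j)\leq\Phi_{c,k}(j)$ for all $j$.
\item[(b)] Let $c\geq2$ and $0<\eta<1/2$. There is a constant $\kappa$, depending only on $c$ and $\eta$, such that if $h_p(I,k)=0$, then for every term order $\tau$
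\begin{align*}
\ell_p(\ini_\tau(I))&\leq(1+\kappa/k)\sum\nolimits_j\Phi_{c,k}(j),\\
h_p(\ini_\tau(I),j)&\leq(1+\kappa/k)\,\Phi_{c,k}(j)
\qquad\text{for }\eta e_c\leq j\leq(1-\eta)e_c.
\end{align*}
\item[(c)] For all $c,k$ there is an ideal $I$ of codimension $c$, in a suitable ring $R$, such that $r(R/I)=k-1$ and $h_d(\ini_\lex(I),j)=\Phi_{c,k}(j)$ for all $j$.
\end{itemize}
\end{theorem}

For ideals of codimension $c$ and reduction number $k-1$, the largest value of $\ell_d(I)$ is $e_c$, which has order $k^c$. We will see that the largest value of $\ell_d(\ini_\tau(I))$ has order $k^{c(c+1)/2}$. For example, \eqref{rec} gives
\[
\sum_j\Phi_{3,k}(j)=\sum_{s=1}^k(k+1-s)\binom{s(s+1)/2+1}{2},
\]
so in codimension $3$ this maximum is asymptotic to $k^6/240$.

The upper bounds are proved in this section and the extremal ideals are constructed in Section 2. Put
\[
H=(x_{c+1},\dots,x_n),\qquad B=\Gin_\revlex(\ini_\tau(I)).
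\]
By \cite[Lemma 1.2]{C}, $h_p(\ini_\tau(I),j)$ is the number of monomials of degree $j$ in $x_1,\dots,x_c$ that are not in $B$. The ideal $B$ is Borel-fixed. If $\chara K=0$ or $\chara K>j$, then $B_j$ is strongly stable: one may replace a factor $x_l$ of a monomial of $B_j$ by any $x_i$ with $i<l$. See \cite[Section 15.9]{E}.

Our plan is to find forms with restricted support in a generic translate of $I$. The first lemma says that such a restriction survives in $B$.

\begin{lemma}\label{lmsupp}
Let $D$ be a set of monomials in $x_1,\dots,x_{c-1}$ and let $W$ be the degree $j$ component of $\sum_{u\in D}uK[x_c,\dots,x_n]$. If $g(I)\cap W\neq0$ for generic $g\in\GL_n(K)$, then $ux_c^{j-\deg u}\in B$ for some $u\in D$ of degree at most $j$.
\end{lemma}

\begin{proof}
Consider the subspaces $V\subseteq R_j$ of dimension $\dim I_j$ such that $g(V)\cap W\neq0$ for all $g$. They form a closed $\GL_n$-stable subset $Z$ of the Grassmannian. Since the condition is also closed in $g$, we have $I_j\in Z$. An initial space of $V$ is the limit of $V$ under a one-parameter group of diagonal matrices. Hence $Z$ is stable under taking initial spaces, and $B_j\in Z$.

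Both $B_j$ and $W$ are spanned by monomials, so they share a monomial $um$ with $u\in D$ and $m\in K[x_c,\dots,x_n]$. The substitution $x_i\mapsto x_i+x_c$ for all $i>c$ preserves $B$, and $ux_c^{j-\deg u}$ occurs with coefficient $1$ in the image of $um$.
\end{proof}

The forms will be determinants. By Cramer's rule, if $G$ is a square matrix over $R$ and $b$ is a vector with one entry equal to $1$, then
\begin{equation}\label{cramer}
Gb\equiv0\pmod I\quad\Longrightarrow\quad\det G\in I.
\end{equation}
For $q=0$, the determinant in the next lemma is the characteristic polynomial, which Vasconcelos \cite{V} used to bound reduction numbers.

\begin{lemma}\label{lmlin}
Assume that $\ell=\ell_p(I)$ is finite and let $0\leq q\leq\min\{h_p(I,1),c-1\}$. Then $x_ix_c^{\ell-q-1}\in B$ for some $i$ with $c-q\leq i\leq c$. In particular $x_c^\ell\in B$.
\end{lemma}

\begin{proof}
Let $I'=g(I)$ with $g$ generic. Then $N=R/(I'+H)$ has length $\ell$, and $x_{c-q},\dots,x_{c-1}$ are linearly independent in $N$. Choose forms $b_1=1,b_2,\dots,b_\ell$ that give a basis of $N$, the last $q$ of them being these variables. They generate $R/I'$ as a module over $S=K[x_{c+1},\dots,x_n]$. So there are forms $z_{st}\in S$ of degree $1+\deg b_s-\deg b_t$ with
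\[
x_cb_s-\sum_{t=1}^\ell z_{st}b_t\in I'.
\]
Keep the first $\ell-q$ relations, and absorb the terms with $t>\ell-q$ in the coefficient of $b_1$. This gives a square matrix $G$ of size $\ell-q$ with
\[
G_{s1}=\delta_{s1}x_c-z_{s1}-\sum_{t>\ell-q}z_{st}b_t,\qquad
G_{st}=\delta_{st}x_c-z_{st}\quad(t>1).
\]
Its determinant is homogeneous of degree $\ell-q$, is monic in $x_c$, and lies in $I'$ by \eqref{cramer}. Of the variables $x_1,\dots,x_{c-1}$ only the last $q$ occur in $G$, and they occur linearly and only in the first column. Now apply Lemma \ref{lmsupp} with $D=\{1,x_{c-q},\dots,x_{c-1}\}$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm1}]
The left inequality is \eqref{conca}. The right one is trivial for $j=0$. It holds for $j\geq\ell$, because $x_c^\ell\in B$ and $B_\ell$ is strongly stable.

Let $0<j<\ell$ and $q=\ell-j$. Since $\binom{q+j-1}{j}=\binom{\ell-1}{j}$, it suffices to show that the monomials of degree $j$ in $x_1,\dots,x_c$ outside $B$ involve at most $q$ variables altogether. This is clear if $q\geq h_p(I,1)$, because $h_p(I,1)=\max\{0,c-\dim I_1\}=h_p(\ini_\tau(I),1)$. Otherwise Lemma \ref{lmlin} gives $x_ix_c^{j-1}\in B$ for some $i\geq c-q$. By strong stability, the monomials in question then involve only $x_{c-q+1},\dots,x_c$.
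\end{proof}

We turn to the ideal $L$. Put $\sigma(a)=\gamma_{c-1}(1)+\dots+\gamma_{c-1}(k)$. This number depends only on $a_1,\dots,a_{c-1}$, and
\[
x^a\in L\iff a_c\geq\sigma(a).
\]

\begin{lemma}\label{lmL}
\begin{itemize}
\item[(a)] If $x^a\in L$, $a_c>0$ and $i<c$, then $x^ax_i/x_c\in L$.
\item[(b)] One has $x_c^{e_c}\in L$. If $\sum_{i=1}^ca_ie_{c-i}<e_c$, then $x^a\notin L$.
\item[(c)] $\Phi_{c,2}(j)=\binom cj$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let primes denote the values obtained after raising $a_i$ by one. It is enough to show that $\sigma'=0$ or $\sigma'<\sigma$. We have $\gamma'_l\leq\gamma_l$, and all these functions are non-decreasing in $s$. If $\sigma'>0$, then $\gamma'_l(k)>0$ for every $l<c$. Induction on $l$ then gives $\gamma'_l(k)<\gamma_l(k)$ for $i\leq l<c$, and so $\sigma'<\sigma$.

(b) The $m$-fold partial sum of the constant function $1$ has value $e_m$ at $k$. Hence $\sigma(0)=e_c$. Omitting the maxima in \eqref{rec} gives $\gamma_c(k)\geq e_c-\sum a_ie_{c-i}$.

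(c) Let $x^a$ have degree $j>0$ and let $i$ be the first index with $a_i>0$. Then $\gamma_{i-1}(1)=1$, $\gamma_{i-1}(2)=i$ and $\gamma_i(1)=0$, so that $\gamma_c(2)=\max\{0,i+1-j\}$. Thus $x^a\notin L$ if and only if $x^a\in K[x_j,\dots,x_c]$.
\end{proof}

The main step is to realize each generator of $L$ as the initial term of a determinant whose other terms are not much larger in any of $x_1,\dots,x_{c-1}$. These determinants are variants of the Sylvester forms of elimination theory \cite{J}. Minors of Sylvester matrices were used to study lexicographic generic initial ideals in \cite{G1,CS}.

\begin{proposition}\label{prpdet}
Assume that $R_k\subseteq I+H$ and let $x^a$ be a minimal generator of $L$. Then $a_1+\dots+a_{c-1}\leq e_{c-1}$, and there is a form $F\in I$ with
\[
\ini_\lex(F)=x^a,\qquad \deg_{x_l}F\leq a_l+e_{l-1}\quad\text{for }2\leq l\leq c-1.
\]
\end{proposition}

\begin{proof}
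Minimality gives
\begin{equation}\label{min}
a_i\leq\gamma_{i-1}(1)+\dots+\gamma_{i-1}(k)\quad\text{for all }i,\qquad a_c=\sigma(a).
\end{equation}
Let $M$ be the set of monomials of degree $\leq k$ in $x_1,\dots,x_{c-1}$. For any monomial $m$, let $m_{[i]}$ be its part in the variables $x_1,\dots,x_i$. For $i=0,\dots,c-1$ we construct a set $Y_i\subseteq M\cap K[x_1,\dots,x_i]$, a partition of $M$ into blocks $C_u$ indexed by $u\in Y_i$, and monomials $t_u\in C_u\cap K[x_1,\dots,x_i]$, such that:
\begin{enumerate}
\item for $1\leq s\leq k$, the set $Y_i$ has exactly $\gamma_i(s)$ elements of degree $<s$;
\item $t_u$ divides every element of $C_u$;
\item $C_u$ contains all $m\in M$ with $m_{[i]}=u$, and $m_{[i]}\leq_\lex u$ for all $m\in C_u$;
\item $\prod_{u\in Y_i}u/t_u=x_1^{a_1}\cdots x_i^{a_i}$.
\end{enumerate}

Start with $Y_0=\{1\}$, $C_1=M$ and $t_1=1$. At step $i$, attach to each $u\in Y_{i-1}$ the string $u,ux_i,\dots,ux_i^{k-\deg u}$. By (1), the strings together contain $\gamma_{i-1}(1)+\dots+\gamma_{i-1}(s)$ monomials of degree $<s$. Discard $a_i$ monomials of the smallest possible degrees from their union, and let $Y_i$ be what is left. Then (1) holds.

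By \eqref{min}, the discarded monomials have degree $<k$. Hence they form a proper, possibly empty, initial segment of each string. Let $u^+$ be the first surviving element in the string of $u$. For every later element $v$ of that string, split off from $C_u$ the new block
\[
C_v=\{m\in M:m_{[i]}=v\},\qquad t_v=v.
\]
The rest of $C_u$ becomes $C_{u^+}$, with $t_{u^+}=t_u$. This preserves (2) and (3). It also gives (4), since $\prod_u u^+/u=x_i^{a_i}$.

A monomial $m$ discarded after step $i$ has $m_{[i]}\in Y_i$. So no monomial is discarded twice, and $a_1+\dots+a_{c-1}\leq e_{c-1}$.

Now use the last partition. For $u\in Y_{c-1}$ choose $f_u\in I_k$ with $f_u\equiv ux_c^{k-\deg u}\pmod H$. By (2) we can write
\[
f_u=\sum_{v\in Y_{c-1}}G_{uv}t_v,
\]
where $G_{uv}t_v$ collects the terms of $f_u$ whose monomial $m$ has $m_{[c-1]}\in C_v$. The block containing $1$ has $t_v=1$, so the form $F=\det G$ lies in $I$ by \eqref{cramer}. Modulo $H$ the matrix $G$ is diagonal, with entries $(u/t_u)x_c^{k-\deg u}$. By (1) and \eqref{min} we have $\sum_u(k-\deg u)=\sigma(a)=a_c$. Hence $F\equiv x^a\pmod H$. By (3) and (4), every monomial $m$ of $F$ satisfies $m_{[c-1]}\leq_\lex x_1^{a_1}\cdots x_{c-1}^{a_{c-1}}$. As $F$ is homogeneous, $\ini_\lex(F)=x^a$.

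Finally let $2\leq l\leq c-1$. The number $\deg_{x_l}F$ is at most the sum, over the final blocks, of $\max\{\deg_{x_l}(m/t_v):m\in C_v\}$. Blocks split off at step $l$ or later contribute $0$. The other blocks are what remains of those indexed by $u\in Y_{l-1}$.

If such a block was split off at step $l-1$, it contributes at most $\deg_{x_l}u^+$, and these contributions add up to at most $a_l$. If it was created earlier, it contributes at most $k-\deg t_u$. For these earlier blocks the $t_u$ are distinct monomials in $x_1,\dots,x_{l-2}$, so their contributions add up to at most $e_{l-1}$.
\end{proof}

\begin{corollary}\label{corB}
Assume that $h_p(I,k)=0$ and put $w=x_2^{e_1}x_3^{e_2}\cdots x_c^{e_{c-1}}$. Then, in any characteristic, $B$ contains $wL$ and the powers $x_1^{e_1},\dots,x_c^{e_c}$.
\end{corollary}

\begin{proof}
For $i\leq c$ we have $h_{n-i}(I,k)=0$, so $\ell_{n-i}(I)\leq e_i$. Lemma \ref{lmlin}, with $i$ in place of $c$, gives $x_i^{e_i}\in B$.

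Let $x^a$ be a minimal generator of $L$, of degree $j$. Proposition \ref{prpdet} applies to $g(I)$ for generic $g$, and the form it provides has degree $a_1$ in $x_1$. By Lemma \ref{lmsupp}, $B$ contains $ux_c^{j-\deg u}$ for some divisor $u$ of $(wx^a)_{[c-1]}$. This monomial divides $wx^a$, because $j\leq a_c+e_{c-1}$, and $j=a_c$ if $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\,{\rm(a)} and {\rm(b)}]
(a) Proposition \ref{prpdet} gives $L\subseteq\Gin_\lex(I)$. Since generic linear forms minimize the Hilbert function of a section,
\[
h_p(\Gin_\lex(I),j)\leq\dim_K[R/(\Gin_\lex(I)+H)]_j\leq\Phi_{c,k}(j).
\]

(b) All implied constants depend only on $c$ and $\eta$. Note that $e_i$ has order $k^i$. Let $\eta e_c\leq j\leq(1-\eta)e_c$. Any choice of integers $0\leq a_i<\eta e_c/(ce_{c-i})$ for $i<c$ extends to the exponent of a monomial of degree $j$, and this monomial is not in $L$ by Lemma \ref{lmL}(b). Hence there is a constant $\delta>0$ with
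\begin{equation}\label{low}
\Phi_{c,k}(j)\geq\delta k^{\binom c2},\qquad \sum_{i\geq 0}\Phi_{c,k}(i)\geq\delta k^{\binom{c+1}2}.
\end{equation}

By Corollary \ref{corB}, a monomial $x^b\in K[x_1,\dots,x_c]$ outside $B$ has $b_i<e_i$ for all $i$. In particular $\ell_p(\ini_\tau(I))\leq e_1\cdots e_c$, and we may assume that $k$ is large. If $w$ divides $x^b$, then $x^b/w\notin L$. The number of $x^b$ not divisible by $w$ is at most
\[
e_1\cdots e_c\sum_{l=2}^c\frac{e_{l-1}}{e_l}=O\bigl(k^{\binom{c+1}2-1}\bigr).
\]
With \eqref{low} this proves the bound for the length.

Now consider only the monomials $x^b\notin B$ of degree $j$. They are determined by $b_1,\dots,b_{c-1}$, and for large $k$ they satisfy
\[
b_c-e_{c-1}\geq j-ce_{c-1}\geq j/2.
\]
Put $\rho=\lceil2ce_{c-1}^2/j\rceil=O(k^{c-2})$. Counting as above in the first $c-1$ exponents, we see that all but $O(k^{\binom c2-1})$ of them are divisible by $wx_{c-1}^\rho$.

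Take one that is divisible, and put $x^a=x^b/w$. As $x^a\notin L$, we have $\sigma(a)>a_c\geq j-ce_{c-1}\geq j/2$. Each summand $\gamma_{c-1}(s)$ of $\sigma(a)$ is at most $e_{c-1}$, so at least $j/(2e_{c-1})$ summands are positive. Lowering $a_{c-1}$ by $\rho$ raises each of these by $\rho$, and therefore makes $\sigma$ larger than $j$. So the monomial of degree $j$ whose first $c-1$ exponents are $a_1,\dots,a_{c-2},a_{c-1}-\rho$ is not in $L$. This monomial determines $x^b$. Thus
\[
h_p(\ini_\tau(I),j)\leq\Phi_{c,k}(j)+O\bigl(k^{\binom c2-1}\bigr),
\]
and \eqref{low} completes the proof.
\end{proof}

\begin{remark}
The term order entered only through Lemma \ref{lmsupp}. Hence the upper bounds in Theorems \ref{thm1} and \ref{thm2}(b) hold for every ideal obtained from $I$ by a finite sequence of coordinate changes and degenerations with respect to term orders or weights.
\end{remark}

\begin{remark}
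For $p<d$ and $\chara K=0$, Theorem \ref{thm1} bounds $\sum_jh_p(\ini_\tau(I),j)t^j$ coefficientwise by $(1+t)^{\ell_d(I)-1}/(1-t)^{d-p}$. We make no claim of sharpness in this range.
\end{remark}

\section{Generic sections and the lexicographic order}

Let $\Gamma\subset K^c$ be a set of $e_c$ points that contains the origin and lies on no hypersurface of degree $<k$. For each monomial $m$ of degree $k$ in $x_1,\dots,x_c$ there is a unique polynomial $q_m$ that vanishes on $\Gamma$ and has $\deg(q_m-m)<k$. Introduce new variables $y_{m,u}$, where $u$ runs over the monomials in $x_1,\dots,x_c$ with $0<\deg u<k$, and put
\[
f_m=q_m+\sum_uy_{m,u}\,u.
\]
Homogenize the $f_m$ with one more variable $y_0$. Let $I_\Gamma$ be the ideal generated by the resulting forms of degree $k$. The variables $y_0$ and $y_{m,u}$ play the role of $x_{c+1},\dots,x_n$, and $p$ is their number. We have
\[
I_\Gamma\subseteq(x_1,\dots,x_c),\qquad I_\Gamma+H=(x_1,\dots,x_c)^k+H.
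\]
Since $I_\Gamma$ is generated in degree $k$, it follows that
\[
\dim R/I_\Gamma=p,\qquad r(R/I_\Gamma)=k-1,\qquad \ell_p(I_\Gamma)=e_c.
\]
The square matrix $(u(P))$, with $P\in\Gamma\setminus\{0\}$, is invertible. Therefore
\begin{equation}\label{indep}
\text{the linear forms } f_m(P)=\sum\nolimits_uu(P)\,y_{m,u}\ \text{ are linearly independent},
\end{equation}
as $m$ and $P\in\Gamma\setminus\{0\}$ vary.

Choose distinct elements $\alpha_0=0,\alpha_1,\dots,\alpha_{k-1}$ of $K$. Until Remark \ref{rmex} we take
\[
\Gamma=\{(\alpha_{b_1},\dots,\alpha_{b_c}):b\in\mathbf N^c,\ |b|<k\},
\]
the usual distraction of $(x_1,\dots,x_c)^k$. This set lies on no hypersurface of degree $<k$, since the polynomials $\prod_i\prod_{s<b_i}(x_i-\alpha_s)$ with $|b|<k$ have an invertible triangular evaluation matrix on it.

We will bound the initial terms of $I_\Gamma$ by taking leading coefficients one variable at a time and counting zeros with multiplicity. This procedure is familiar from the Schwartz--Zippel bound with multiplicities; see \cite{GT}. Here the multiplicities come from \eqref{indep}, by means of the following lemma.

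\begin{lemma}\label{lmmult}
Let $A$ be a power series ring over $K$. Let $Q_0,\dots,Q_r$, with $r<k$, be ideals generated by disjoint subsets of a regular system of parameters of $A$. Suppose that $F\in A[x]$ has degree at most $a$ and that
\[
F\in\bigl((x-\alpha_s)+Q_s\bigr)^{\mu_s}A[[x-\alpha_s]]\qquad\text{for }s=0,\dots,r.
\]
Then all coefficients of $F$ lie in $(Q_0+\dots+Q_r)^\mu$, where $\mu=\max\{0,\sum_s\mu_s-a\}$.
\end{lemma}

\begin{proof}
Write $F=\sum_zF_z(x)z$, where $z$ runs over the monomials in the parameters and $F_z\in K[x]$ has degree at most $a$. Let $d_s(z)$ be the degree of $z$ in the generators of $Q_s$. The ideals in the hypothesis are generated by monomials in $x-\alpha_s$ and the parameters. Hence $F_z$ vanishes at $\alpha_s$ to order at least $\mu_s-d_s(z)$. If $F_z\neq0$, this gives $\sum_sd_s(z)\geq\sum_s\mu_s-a$.
\end{proof}

\begin{proposition}\label{prpsharp}
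Let $F\in I_\Gamma$ be a non-zero form. Write $\ini_\lex(F)=x_1^{a_1}\cdots x_{c-1}^{a_{c-1}}v$ with $v\in K[x_c,\dots,x_n]$, and put $a_c=\deg v$. Then $x^a\in L$.
\end{proposition}

\begin{proof}
Set $y_0=1$ and write $y$ for the set of variables $y_{m,u}$. Let $F_0=F$, and for $0<i<c$ let $F_i$ be the leading coefficient of $F_{i-1}$ with respect to $x_i$. Then $\deg_{x_i}F_{i-1}=a_i$ for $i<c$, and $F_{c-1}\in K[x_c,y]$ is non-zero of degree at most $a_c$.

Let $0\leq i\leq c$ and let $\nu=(b_{i+1},\dots,b_c)$ satisfy $|\nu|<k$. Denote by $\Gamma_\nu$ the set of points of $\Gamma$ whose last $c-i$ coordinates are $\alpha_{b_{i+1}},\dots,\alpha_{b_c}$, and put
\[
A_\nu=K[[x_{i+1}-\alpha_{b_{i+1}},\dots,x_c-\alpha_{b_c},y]].
\]
To each $P\in\Gamma_\nu$ attach the following elements of the maximal ideal of $A_\nu$:
\[
\begin{cases}
f_m(P_1,\dots,P_i,x_{i+1},\dots,x_c)\ \text{ for all }m,&\text{if }P\neq0,\\
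x_{i+1},\dots,x_c,&\text{if }P=0.
\end{cases}
\]
Modulo the $x_l-\alpha_{b_l}$, the elements of the first kind become the forms in \eqref{indep}. So all the attached elements together are part of a regular system of parameters of $A_\nu$. Let $Q_\nu$ be the ideal they generate. We claim that
\begin{equation}\label{order}
F_i\in Q_\nu^{\gamma_i(k-|\nu|)}\qquad\text{for }0\leq i<c.
\end{equation}

For $i=0$ this holds because $Q_\nu$ contains every $f_m$. Let $i>0$. The set $\Gamma_\nu$ is the disjoint union of the sets $\Gamma_{(s,\nu)}$ with $0\leq s<k-|\nu|$, and $A_{(s,\nu)}=A_\nu[[x_i-\alpha_s]]$. Let $Q'_s\subseteq A_\nu$ be generated by the elements of $A_\nu$ attached to the points of $\Gamma_{(s,\nu)}$. Substituting $\alpha_s$ for $x_i$ in the generators of $Q_{(s,\nu)}$ shows that
\[
Q_{(s,\nu)}\subseteq\bigl((x_i-\alpha_s)+Q'_s\bigr)A_{(s,\nu)}.
\]
By induction, Lemma \ref{lmmult} applies to $F_{i-1}\in A_\nu[x_i]$ and the ideals $Q'_s$, with $\mu_s=\gamma_{i-1}(k-|\nu|-s)$. In view of \eqref{rec} it gives \eqref{order}.

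Apply the same step once more, with $i=c$ and $\nu$ empty. If $e=\deg_{x_c}F_{c-1}$, we find that the leading coefficient of $F_{c-1}$ has order at least $\sigma(a)-e$ in $y$. It is a non-zero polynomial of degree at most $a_c-e$. Hence $a_c\geq\sigma(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\,{\rm(c)}]
Take $I=I_\Gamma$. Proposition \ref{prpdet} gives $L\subseteq\ini_\lex(I)$, so $h_p(\ini_\lex(I),j)\leq\Phi_{c,k}(j)$ as in part (a).

For generic $J$ we can identify $R/J$ with $K[x_1,\dots,x_c]$. By Proposition \ref{prpsharp}, the image of any monomial of $\ini_\lex(I)$ lies in
\[
x_1^{a_1}\cdots x_{c-1}^{a_{c-1}}(x_1,\dots,x_c)^{a_c}
\]
for some $x^a\in L$. By Lemma \ref{lmL}(a) this ideal is contained in $L$. This gives the opposite inequality.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm1}]
Take $k=2$ and $c=\ell-1$. Then $\ell_p(I_\Gamma)=\ell$, and $h_p(\ini_\lex(I_\Gamma),j)=\binom{\ell-1}{j}$ by Theorem \ref{thm2}(c) and Lemma \ref{lmL}(c).

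To get the other lengths, put $X=(x_1,\dots,x_c)$ and choose a chain of homogeneous ideals
\[
I_\Gamma+X_{\geq\ell}=I^{(0)}\subset I^{(1)}\subset\dots\subset I^{(r)}=X_{\geq2}
\]
with one-dimensional successive quotients. Each $I^{(s)}$ lies between $I_\Gamma$ and $X_{\geq2}$, so $\dim R/I^{(s)}=p$ and $\ell_p(I^{(s)})=\ell$. The initial ideals also form a chain with one-dimensional successive quotients. Hence $\ell_p(\ini_\lex(I^{(s)}))$ drops by at most one at each step. It equals $2^{\ell-1}$ for $s=0$ and $\ell$ for $s=r$.
\end{proof}

It is natural to ask whether $\Phi_{c,k}$ is an exact upper bound for all term orders. It is not.

\begin{remark}\label{rmex}
The factor $1+\kappa/k$ cannot be removed from the second inequality of Theorem \ref{thm2}(b). Let $c=3$ and $k=7$. For $(a_1,a_2)=(1,0),(0,6),(0,5)$ one finds $\sigma(a)=56,50,55$ respectively. By Lemma \ref{lmL}(a), the monomials of degree $57$ outside $L$ are the $x_2^ix_3^{57-i}$ with $i\leq5$. So $\Phi_{3,7}(57)=6$.

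Replace the $28$ points of $\Gamma$ in the plane $x_3=0$ by the origin and $27$ generic points of that plane. The new set $\Gamma$ still lies on no surface of degree $<7$, as this is an open condition. Let $U$ be the span of $1,x_2,\dots,x_2^5,x_1$. Suppose that $0\neq F\in I_\Gamma$ is a form in $U\cdot K[x_3,\dots,x_n]$, and use the notation of the proof of Proposition \ref{prpsharp}. Formula \eqref{order} is still valid for the six unchanged planes.

For the plane $x_3=0$, expand $F=\sum_zF_z(x_1,x_2)z$ in the parameters of $A_{(0)}$. The polynomial $F_z\in U$ vanishes at each point of the plane section of $\Gamma$ none of whose attached parameters divides $z$. By genericity, a non-zero element of $U$ vanishes at no more than $6$ of the $28$ points. Hence $F_2\in Q_{(0)}^{22}$, and the last step of the proof gives
\[
\deg F\geq a_1+a_2+22+\gamma_2(1)+\dots+\gamma_2(6).
\]
The right-hand side is $58$ for $(a_1,a_2)=(1,0)$, and at least $59$ for $a_1=0$, $a_2\leq5$.

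Now give $x_1$ weight $11$, $x_2$ weight $2$ and the other variables weight $0$, and let $\tau$ refine this weight. The space $U\cdot K[x_3,\dots,x_n]$ is spanned by the monomials of weight at most $11$. Therefore $\ini_\tau(I_\Gamma)_{57}\subseteq(x_1^2,x_1x_2,x_2^6)$, and $h_p(\ini_\tau(I_\Gamma),57)\geq7$.
\end{remark}

We do not know whether the binomial bound of Theorem \ref{thm1} holds when $0<\chara K\leq\ell$. The examples above exist over every infinite field, so no smaller bound is possible. A bound depending on $\ell$ alone does hold in every characteristic. Indeed, Lemma \ref{lmlin} gives $\ell_p(\ini_\tau(I))\leq\prod_{q=p}^{n-1}\ell_q(I)$, and the factors decrease strictly until they reach $1$. Hence $\ell_p(\ini_\tau(I))\leq\ell!$.

\end{document}
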